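\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\bC}{\mathbf C}
\newcommand{\bX}{\mathbf X}
\newcommand{\bP}{\mathbf P}
\newcommand{\bx}{\mathbf x}
\newcommand{\ee}{\mathsf e_1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Optimal rates for density dependent SDEs]{Optimal rates in the particle approximation of density dependent SDEs driven by $\alpha$-stable processes}
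\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We approximate a density dependent SDE with $\alpha$-stable noise, $\alpha\in(1,2]$, by $N$ particles that interact at distance $h=N^{-\theta}$. For every $\theta<1/d$, the uniform error of the mollified empirical measure is bounded by the smoothing bias plus $\sqrt{\log N/(Nh^d)}$, as for independent samples. This rate is optimal, and the drift may be merely measurable in space. For marginal laws and for paths, the sampling error improves from $(Nh^d)^{-1/2}$ to $(Nh^d)^{-1}$ when the drift is $C^{1,1}$ in the density, and both orders are attained. At $\theta=1/d$ chaos still propagates, but the limit is a different equation, whose drift is a Poisson average of the original one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the drift of a McKean--Vlasov equation depends on the value of the density at the current position, a particle method must estimate that density from the particles themselves. The estimation error is then fed back into the dynamics. This paper determines how large the resulting error is.

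Fix $T>0$ and $\alpha\in(1,2]$. Let $L$ be the L\'evy process in $\R^d$ with $\E e^{i\xi\cdot L_t}=e^{-t|\xi|^\alpha}$. The equation of interest is
\begin{equation}\label{sde}
\mathrm dX_t=b(t,X_t,\rho_t(X_t))\dd t+\mathrm dL_t,\qquad \rho_t=\text{density of }X_t,
\end{equation}
whose Fokker--Planck equation is $\partial_t\rho=\Delta^{\alpha/2}\rho-\operatorname{div}(b(t,x,\rho)\rho)$. Let $\phi\in C_c^\infty(\R^d)$ be a probability density, let $\theta>0$, and put
\[
h=N^{-\theta},\qquad n=Nh^d=N^{1-\theta d},\qquad \phi_N=h^{-d}\phi(\cdot/h).
\]
The approximating system is
\begin{equation}\label{ips}
\mathrm dX^i_t=b(t,X^i_t,\rho^N_t(X^i_t))\dd t+\mathrm dL^i_t,\qquad
\rho^N_t=\phi_N*\mu^N_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t}.
\end{equation}
Here the $L^i$ are independent copies of $L$, and the $X^i_0$ are independent with density $\rho_0$. A particle has about $n$ neighbours, so the moderate regime $n\to\infty$ is the range $\theta<1/d$.

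Song, Hao and Ye \cite{SHY} treated drifts that are $\beta$-H\"older in $x$. For $\theta<1/(2d)$ they obtained the rate
\begin{equation}\label{old}
N^{-\theta\beta}+N^{-1/2+\theta d+\eps}
\end{equation}
for the density, for the law of one particle and for its path. They left the range $1/(2d)\le\theta<1/d$ open.

\subsection{Main results}
Our standing assumption is the following.

\smallskip\noindent$(\mathbf H)$ The function $b:[0,T]\times\R^d\times\R_+\to\R^d$ is Borel, and for some $\kappa>0$ and $\beta\in[0,1)$,
\[
|b|\le\kappa,\qquad |b(t,x,u)-b(t,x,v)|\le\kappa|u-v|,\qquad |b(t,x,u)-b(t,y,u)|\le\kappa|x-y|^\beta .
\]
The last inequality is omitted when $\beta=0$. Moreover $\rho_0\in L^q$ for some $q\in(\frac d{\alpha-1},\infty]$.

\smallskip
We write $a=d/(\alpha q)$, so that $a<1-1/\alpha$. Under $(\mathbf H)$, equation \eqref{sde} has a unique weak solution \cite{HRZ21,WH}. The deterministic part of the error is described by exponents $\gamma>0$ and $\sigma\in[0,1)$ such that, for some $K$,
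\begin{equation}\tag{$\mathbf B$}
\|\phi_N*\rho_t-\rho_t\|_\infty\le Kt^{-\sigma}h^\gamma,\qquad t\in(0,T],\ N\ge2.
\end{equation}
Such exponents always exist. Let $0<\gamma\le\alpha-1+\beta$, and let $\phi$ be even if $\gamma\ge1$. Lemma \ref{bias} gives $(\mathbf B)$
\begin{itemize}
\item with $\sigma=a+\gamma/\alpha$, if $\gamma<\alpha-d/q$ (which is automatic for $\gamma\le1$);
\item with $\sigma=0$, if $\rho_0\in\bC^\gamma$.
\end{itemize}
If $\phi$ is even and $\nabla^2\rho$ is bounded, one can take $\gamma=2$ and $\sigma=0$.

\begin{theorem}\label{T1}
Let $\theta\in(0,1/d)$, and assume $(\mathbf H)$ and $(\mathbf B)$. There is a constant $C$ such that for all $m\ge1$, $N\ge2$ and $t\in(0,T]$,
\[
\|\rho^N_t-\rho_t\|_{L^m(\Omega;L^\infty)}\le C\Big(t^{-\sigma}h^\gamma+t^{-a/2}\sqrt{\frac{m+\log N}{n}}+\frac{m+\log N}{n}\Big).
\]
\end{theorem}

The laws and paths of individual particles converge faster when $b$ is smoother in $u$. For $\eta\in(0,1]$ consider the condition

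\smallskip\noindent$(\mathbf H_\eta)$ $b$ is differentiable in $u$, and $|\partial_ub(t,x,u)-\partial_ub(t,x,v)|\le\kappa|u-v|^\eta$.

\smallskip\noindent By convention $(\mathbf H_0)$ is no condition. Let $\pi^{N,k}_t$ be the law of $(X^1_t,\dots,X^k_t)$.

\begin{theorem}\label{T2}
Let $\theta\in(0,1/d)$ and $k\ge1$, and assume $(\mathbf H)$ and $(\mathbf B)$. The following bounds hold with $C$ independent of $N$ and $t\in(0,T]$.
\begin{enumerate}
\item $\|\pi^{N,k}_t-\rho_t^{\otimes k}\|_{\rm var}\le C\big(t^{1-1/\alpha-\sigma}h^\gamma+n^{-1/2}\big)$.
\item If $q=\infty$, $\sigma=0$ and $(\mathbf H_\eta)$ holds for some $\eta\in[0,1]$, then
\[
\|\pi^{N,k}_t-\rho_t^{\otimes k}\|_{\rm var}\le C\big(h^\gamma+n^{-(1+\eta)/2}\big).
\]
\item Suppose in addition that $\beta>1-\alpha/2$ and $\rho_0\in\bC^\beta$. Let $X$ be the strong solution of \eqref{sde} driven by $L^1$ with $X_0=X^1_0$. Then for every $m\ge1$,
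\[
\Big\|\sup_{t\le T}|X^1_t-X_t|\Big\|_{L^m(\Omega)}\le C_m\big(h^\gamma+n^{-(1+\eta)/2}+r_N\big),\qquad
r_N=\begin{cases}N^{-1/2},&d=1,\\ N^{-1/2}\log N,&d=\alpha=2,\\ n^{-1/2}h^{\alpha/2},&d>\alpha.\end{cases}
\]
\end{enumerate}
\end{theorem}

At $\theta=1/d$ the number of neighbours stays bounded. Let $\Pi_u$ be a Poisson point process on $\R^d$ with constant intensity $u$, and define
\begin{equation}\label{bbar}
\bar b(t,x,u)=\E\,b\Big(t,x,\phi(0)+\sum_{y\in\Pi_u}\phi(y)\Big).
\end{equation}
For $v>u$ we can realize $\Pi_v$ by adding an independent copy of $\Pi_{v-u}$ to $\Pi_u$, and the added sum has mean $v-u$. Hence $\bar b$ satisfies $(\mathbf H)$ with the same constants. Let $\bar\rho_t$ be the density of the solution of \eqref{sde} with drift $\bar b$ and initial density $\rho_0$.

\begin{theorem}\label{T3}
Let $\theta=1/d$, and assume $(\mathbf H)$ with $\beta>0$ and $q=\infty$. There are $c,C>0$ such that for every integrable Lipschitz function $f$,
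\[
\sup_{t\le T}\E\Big|\int f\dd\mu^N_t-\int f\bar\rho_t\dd x\Big|\le CN^{-c}\big(\|f\|_1+\|\nabla f\|_\infty\big).
\]
Moreover $\|\pi^{N,k}_t-\bar\rho_t^{\otimes k}\|_{\rm var}\to0$ for every $k$ and $t$.
\end{theorem}

The last theorem shows that the rates and the range of $\theta$ cannot be improved.

\begin{theorem}\label{T4}
Let $\rho_0$ be the standard Gaussian density.
\begin{enumerate}
\item Let $\theta\in(0,1/d)$, $\beta\in[0,1)$ and $t\in(0,T]$. For large $N$, the supremum of $\E\|\rho^N_t-\rho_t\|_\infty$ over all $b$ satisfying $(\mathbf H)$ with $\kappa=2$ is at least $c\big(h^{\alpha-1+\beta}+\sqrt{\log N/n}\big)$, where $c>0$.
\item For each $\eta\in[0,1]$ there is a drift satisfying $(\mathbf H)$ for all $\beta<1$, $(\mathbf H_\eta)$, and $(\mathbf B)$ with $\sigma=0$ and $\gamma=1$ ($\gamma=2$ if $\phi$ is even), with the following property. If $\theta<1/d$ and $h^\gamma\le n^{-1/2}$, then there are $t_0,c>0$ such that for large $N$,
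\[
\min\big\{\|\pi^{N,1}_{t_0}-\rho_{t_0}\|_{\rm var},\ \E|X^1_{t_0}-X_{t_0}|\big\}\ge c\,n^{-(1+\eta)/2}.
\]
\item For the drifts in {\rm(2)}, $\bar\rho_t\ne\rho_t$ for all $t>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
i) The best choice of $\theta$ in \eqref{old} gives $N^{-\beta/(2d+2\beta)+\eps}$. Theorem \ref{T1} gives $N^{-\gamma/(d+2\gamma)}\sqrt{\log N}$, and $\gamma=\beta$ is always admissible when $\beta>0$. Theorem \ref{T2}(2) with $\eta=1$ gives $N^{-\gamma/(d+\gamma)}$.

ii) Since $n^{-1/2}h^{\alpha/2}\le n^{-1}+h^\alpha$, the term $r_N$ can be dropped when $d\ge2$ and $\gamma<\alpha$. It can also be dropped when $\eta=0$.

iii) The condition $h^\gamma\le n^{-1/2}$ in Theorem \ref{T4}(2) holds whenever $n^{-(1+\eta)/2}$ is the leading term in Theorem \ref{T2}. We do not claim optimality for the terms $h^\gamma$ and $r_N$ in Theorem \ref{T2}, nor for the exponent $c$ in Theorem \ref{T3}.
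\end{remark}

\begin{example}
Let $d=1$ and let $b=b(u)$ be a smooth truncation of the Burgers drift $u$, as in \cite[Example 1.4]{SHY}. Suppose that $\rho_0$ is Lipschitz and $\phi$ is even. Then we may take $\gamma=\eta=1$. With $\theta=1/2$, Theorem \ref{T2} gives the mean field rate $N^{-1/2}$, both in total variation and pathwise. The bound \eqref{old} is never better than $N^{-1/4}$ in this example.
\end{example}

\subsection{Related works and our contribution}
For Brownian noise and Lipschitz drift, Oelschl\"ager \cite{Oe} proved a law of large numbers for all $\theta<1/d$, without a rate; see also \cite{MR}. Rates for logarithmic bandwidths are given in \cite{JM,HRZ24}. The semigroup method of \cite{FLO}, developed in \cite{ORT,HJMRZ,SHY}, yields algebraic rates for a restricted range of $\theta$. We also start from Duhamel's formula. The loss in \eqref{old} comes from estimating the martingale term in a Sobolev space that embeds in $L^\infty$, and from a commutator that costs $h^\beta$. Our argument uses neither.

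The closest recent result is due to Belomestny and Morozova \cite{BM}. They consider Brownian noise, drifts $-\Xi(u)\nabla\Phi(x)$ and a clipped histogram in place of $\rho^N$. Using Girsanov's theorem and relative entropy, they bound the total variation error of $k$ particles by
\[
C\sqrt k\Big(h\sqrt{1+|\log h|}+\sqrt{(h^{-d}+\log N)/N}\Big).
\]
The best resulting rate is $N^{-1/(d+2)}$, up to a logarithm. They allow forces of linear growth and growing $k$, which we do not. For bounded drifts and the kernel estimator, Theorem \ref{T2}(2) replaces $n^{-1/2}$ by $n^{-1}$, and gives $N^{-2/(d+2)}$ for smooth data. It also covers jump noise, where a change of drift cannot be handled by Girsanov's theorem. The gain is analogous to Lacker's improvement from $N^{-1/2}$ to $N^{-1}$ for mean field systems \cite{La}, though the proof is different.

For porous medium equations the force is the gradient of a mollified pressure. Rates for that model are proved in \cite{CHH}, and for the whole moderate regime by Kim and Park \cite{KP}. In gradient systems, short range interactions are known to change the macroscopic coefficients \cite{BL}. Theorem \ref{T3} is a statement of this kind for \eqref{ips}. To our knowledge, the optimal uniform bound, the second order bounds and the limit \eqref{bbar} are new for \eqref{ips}, also when $\alpha=2$.

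\subsection{Proof outline for main results}
We test the empirical measure against arbitrary Borel functions, measured in a Wiener amalgam norm at scale $h$. Multiplication by a bounded measurable drift is bounded in this norm, so no commutator appears. The noise is controlled by an exponential martingale, which gives a Bernstein inequality with the local number of particles as variance. The inequality remains valid after weighting by the positions of finitely many tagged particles. This proves Theorem \ref{T1}.

For Theorem \ref{T2} we linearize the drift in the density. The remainder has size $n^{-(1+\eta)/2}$, up to the bias; this is a quantitative Boltzmann--Gibbs principle in the sense of \cite{KL}. The linear term has size $n^{-1/2}$, but it is almost centred and decorrelates on the time scale $h^\alpha$.

For Theorem \ref{T3} we use that $\alpha>1$. During a time $\tau$ with $h^\alpha\ll\tau\ll h$, the drift moves a particle much less than $h$, while the noise moves it much more. So the configuration is locally Poisson.

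\medskip\noindent\textbf{Structure of the paper.}
Section \ref{S2} collects the analytic tools. Sections \ref{S3}, \ref{S4}, \ref{S5} and \ref{S6} prove Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4}, in that order.

\medskip\noindent\textbf{Notations.}
We write $\mathfrak m(f)=\int f\dd\mathfrak m$ and identify densities with measures. The norm of $L^p(\R^d)$ is $\|\cdot\|_p$, the open ball of radius $r$ about $0$ is $B_r$, and $\ee$ is the first basis vector. We set
\[
b^N_t(x)=b(t,x,\rho^N_t(x)),\qquad b^\rho_t(x)=b(t,x,\rho_t(x)),\qquad U_t=\rho^N_t-\rho_t .
\]
Constants $c,C$ depend only on $k$, $\theta$, $\phi$, $d$, $\alpha$, $T$ and the constants and norms in the hypotheses. They never depend on $N$, and in Section \ref{S3} they do not depend on $m$.

\section{Preliminaries}\label{S2}

\subsection{H\"older spaces and local norms}
For $s>0$, $\bC^s$ is the H\"older--Zygmund space $B^s_{\infty,\infty}$ (see \cite{BCD}), and $\bC^0=L^\infty$. For a Borel function $f$ and $\ell>0$, put
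\[
S_\ell f(x)=\sup_{|y-x|<\ell}|f(y)|,\qquad \|f\|_{(\ell)}=\|S_\ell f\|_1 .
\]
The function $S_\ell f$ is lower semicontinuous and increases with $\ell$. Directly from the definition,
\begin{equation}\label{loc}
\|f\|_1\le\|f\|_{(\ell)},\qquad \sup|f|\le C\ell^{-d}\|f\|_{(\ell)},\qquad S_\ell(g*f)\le|g|*S_\ell f .
\end{equation}
Let $\chi_z=\one_{z+B_h}/|B_h|$, so that $\|\chi_z\|_{(h)}=2^d$. Since $\int\chi_z(x)\dd z=1$, every positive measure $\mathfrak m$ satisfies
\begin{equation}\label{cover}
\mathfrak m(|g|)\le\int S_hg(z)\,\mathfrak m(\chi_z)\dd z .
\end{equation}
Let $G(x)=\prod_ie^{-x_i}\one_{x_i>0}$ and $\psi=\prod_i(1+\partial_i)\phi$. Then $\phi=G*\psi$. Rescaling $G$ and $\psi$ in the same way as $\phi$, we get
\begin{equation}\label{fact}
\phi_N=G_N*\psi_N,\qquad \|G_N\|_1=1,\qquad\|G_N\|_\infty=h^{-d},\qquad \|G_N\|_{(h)}+\|\psi_N\|_{(h)}\le C .
\end{equation}

We use Gronwall's lemma in the following form \cite[Lemma 7.1.1]{He}. Let $\lambda<1$, let $y\ge0$ be bounded and let $g\ge0$ be integrable. Then
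\begin{equation}\label{gron}
y_t\le g_t+C\int_0^t(t-s)^{-\lambda}y_s\dd s\quad\Longrightarrow\quad y_t\le g_t+C'\int_0^t(t-s)^{-\lambda}g_s\dd s .
\end{equation}
In particular, $g_t=t^{-\sigma}$ with $\sigma\in[0,1)$ gives $y_t\le C''t^{-\sigma}$. When $y$ is a supremum over test functions, the integral on the left may be read as an upper integral.

\subsection{The $\alpha$-stable process}
Let $p_t$ be the density of $L_t$ and $P_tf=p_t*f$. The bound $|\nabla^jp_1(x)|\le C_j(1+|x|)^{-d-\alpha}$ and scaling give
\begin{equation}\label{heat}
\|\nabla^jp_t\|_r\le Ct^{-\frac j\alpha-\frac d\alpha(1-\frac1r)},\qquad \|\nabla^jp_t\|_{(\ell)}\le Ct^{-j/\alpha}\quad\text{if }\ell^\alpha\le t .
\end{equation}
By \eqref{loc}, for every $\ell>0$,
\begin{equation}\label{heat2}
\|P_tf\|_{(\ell)}\le\|f\|_{(\ell)},\qquad \|\nabla P_tf\|_{(\ell)}\le Ct^{-1/\alpha}\|f\|_{(\ell)},\qquad \|P_tf\|_{(t^{1/\alpha})}\le C\|f\|_1 .
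\end{equation}

We work with a weak solution of \eqref{ips} on a space with filtration $(\cF_t)$, and write $\E_r=\E[\,\cdot\,|\cF_r]$. For a bounded drift and $\alpha>1$, such a solution exists and is unique in law. (For existence, mollify the drift and pass to the limit using Lemma \ref{dom} with $k=N$. Uniqueness of the time marginals, and hence of the law, follows from Duhamel's formula and \eqref{gron}.) In particular the particles are exchangeable.

For $f\in C_b^\infty$, It\^o's formula shows that
\begin{equation}\label{ito}
s\mapsto P_{t-s}f(X^j_s)-\int_0^s(b^N_r\cdot\nabla P_{t-r}f)(X^j_r)\dd r,\qquad s\le t,
\end{equation}
is a bounded martingale driven by $L^j$. Martingales driven by different $L^j$ have zero quadratic covariation. Similarly,
\begin{equation}\label{duh}
\rho_t(f)=\rho_0(P_tf)+\int_0^t\rho_s(b^\rho_s\cdot\nabla P_{t-s}f)\dd s .
\end{equation}
The identities and inequalities that we derive from \eqref{ito} are stable under bounded pointwise limits in $f$. They therefore hold for bounded Borel $f$.

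\subsection{Density estimates}
Fix $k$, and call $\bX_t=(X^1_t,\dots,X^k_t)$ the tagged particles. Let $\mathbf p_t=p_t^{\otimes k}$, and let $\bP_t$ be the corresponding semigroup on $\R^{kd}$.

\begin{lemma}\label{dom}
There are functions $w_t\ge0$ on $\R^{kd}$, independent of $N$, with $w_0=\rho_0^{\otimes k}$ and $\|w_t\|_1\le C$, that have the following property. Let $\cE\ge0$ be a bounded martingale with $\E[\cE_0|\bX_0]=1$, which has zero covariation with the martingales driven by $L^1,\dots,L^k$. Then
\[
\E[\cE_t\Psi(\bX_t)]\le w_t(\Psi)\qquad\text{for all Borel }\Psi\ge0 .
\]
If $q=\infty$, then $\|w_t\|_\infty\le C$. Moreover $\|\rho_t\|_q\le C$ and $\|\rho_t\|_\infty\le Ct^{-a}$.
\end{lemma}

\begin{proof}
Define probability measures by $\pi_t(\Psi)=\E[\cE_t\Psi(\bX_t)]$. It\^o's formula for $\cE_s\bP_{t-s}\Psi(\bX_s)$ gives the inequality of measures
\[
\pi_t\le\mathbf p_t*\rho_0^{\otimes k}+(\mathcal T\pi)_t,\qquad (\mathcal T\pi)_t:=\kappa\sqrt k\int_0^t|\nabla\mathbf p_{t-s}|*\pi_s\dd s .
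\]
Since $\|\nabla\mathbf p_t\|_1\le Ct^{-1/\alpha}$, the operator $\mathcal T^j$ has norm at most $C^j/\Gamma(1+j(1-1/\alpha))$ on bounded families of measures, and on bounded families in any $L^r$. Iterating gives $\pi_t\le w_t$, where $w=\sum_{j\ge0}\mathcal T^j(\mathbf p_\cdot*\rho_0^{\otimes k})$, and $w$ satisfies the stated bounds. For $k=1$ the same argument gives $\rho_t\le w_t$. Summing the series with $\|P_t\rho_0\|_q\le C$ and $\|P_t\rho_0\|_\infty\le Ct^{-a}$ yields the bounds on $\rho_t$.
\end{proof}

The next lemma is close to \cite[Lemma 2.5]{SHY}. We include a proof that also covers $\beta=0$ and $\alpha=2$. It shows that $\rho_t$ has a continuous version for $t>0$, which we always use.

\begin{lemma}\label{bias}
Let $0<\gamma\le\alpha-1+\beta$. If $\rho_0\in\bC^\gamma$, then $\sup_t\|\rho_t\|_{\bC^\gamma}\le C$. If $\gamma<1$ or $\phi$ is even, then
\[
\|\phi_N*\rho_t-\rho_t\|_\infty\le Ct^{-a-\gamma/\alpha}h^\gamma,
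\]
and the factor $t^{-a-\gamma/\alpha}$ can be omitted when $\rho_0\in\bC^\gamma$.
\end{lemma}

\begin{proof}
For $r<t$ we have $\rho_t=P_{t-r}\rho_r-\int_r^t\operatorname{div}P_{t-s}(b^\rho_s\rho_s)\dd s$. For $0\le\varsigma\le\beta$, assumption $(\mathbf H)$ gives
\[
\|b^\rho_s\rho_s\|_{\bC^\varsigma}\le C(1+\|\rho_s\|_\infty)(1+\|\rho_s\|_{\bC^\varsigma}).
\]
By the Schauder estimate for $P_t$, the $\bC^{\varsigma+\alpha-1}$ norm of the integral is at most $C\sup_s\|b^\rho_s\rho_s\|_{\bC^\varsigma}$. Starting from $\varsigma=0$, we reach the exponent $\gamma$ in finitely many steps. With $r=0$ this proves the first claim.

We can also restart the equation at finitely many times in $[1/2,1)$, using that $P_s$ maps $L^\infty$ to $\bC^\gamma$ for $s>0$. The same iteration then bounds the $\bC^\gamma$ norm of a solution at time $1$ in terms of $\kappa$ and its supremum over $[1/2,1]\times\R^d$. Apply this to $\tilde\rho_s(x)=t^a\rho_{ts}(t^{1/\alpha}x)$, which is bounded for $s\in[1/2,1]$ by Lemma \ref{dom}. Its drift is $t^{1-1/\alpha}b(ts,t^{1/\alpha}x,t^{-a}u)$, which satisfies the bounds in $(\mathbf H)$ uniformly in $t\le T$ because $a<1-1/\alpha$. Hence $\|\tilde\rho_1\|_{\bC^\gamma}\le C$.

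Finally, mollifying a function $v$ at scale $\eps$ changes it by at most $C\eps^\gamma\|v\|_{\bC^\gamma}$. This follows from first differences if $\gamma<1$, and from second differences if $\phi$ is even. Take $v=\tilde\rho_1$ and $\eps=ht^{-1/\alpha}$, or $v=\rho_t$ and $\eps=h$.
\end{proof}

\section{Convergence of the empirical measure: Proof of Theorem \ref{T1}}\label{S3}

Let $N\ge2k$; smaller $N$ only affect the constants. We work with the untagged particles, and set
\[
\mu_t=\frac1{N-k}\sum_{j>k}\delta_{X^j_t},\qquad \nu_t=\mu_t-\rho_t .
\]
Note that $|\mu^N_t(f)-\mu_t(f)|\le2k\sup|f|/N$.

Let $\mathscr Q$ be the set of measures $\Q=\Psi(\bX_r)\PP$ with $r\in[0,T]$, $\Psi\ge0$ and $w_r(\Psi)\le1$. It contains $\PP$, and by Lemma \ref{dom} its elements have mass at most one. Define
\[
\tn Y_m=\sup_{\Q\in\mathscr Q}\|Y\|_{L^m(\Q)} .
\]
These norms satisfy the inequalities of Minkowski and H\"older. They allow us to evaluate random fields at the tagged particles. By definition,
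\begin{equation}\label{tag0}
\E\big[|F(\bX_t)|\,|Y|^m\big]\le w_t(|F|)\,\tn Y_m^m .
\end{equation}
H\"older's inequality in $z$ and $\|w_t\|_1\le C$ then give
\begin{equation}\label{tag}
\Big\|\int F_z(\bX_t)Y_z\dd z\Big\|_{L^m(\Omega)}\le C\Big(\sup_{\bx}\int|F_z(\bx)|\dd z\Big)\sup_z\tn{Y_z}_m .
\end{equation}

The noise in Duhamel's formula is
\[
Z_t(f)=\mu_t(f)-\rho_0(P_tf)-\int_0^t\mu_s(b^N_s\cdot\nabla P_{t-s}f)\dd s .
\]
The following estimate uses only that the drift is bounded. It holds for every $\theta$, and also at $t=0$ if $a=0$.

\begin{proposition}\label{noise}
Let $m\ge1$, $\ell>0$ and $\|f\|_{(\ell)}\le1$. With $\varkappa=m/(N\ell^d)$,
\[
\tn{\mu_t(|f|)}_m\le C(t^{-a}+\varkappa),\qquad \tn{Z_t(f)}_m\le C\big(\sqrt{t^{-a}\varkappa}+\varkappa\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: an exponential inequality.} First let $f$ be smooth with $|f|\le1/2$, and put $u_s=P_{t-s}f$. For $s\le t$ define
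\[
\cE_s=\prod_{j>k}\frac{1+u_s(X^j_s)}{1+\rho_0(u_0)}\exp\Big(-\int_0^s\frac{b^N_r\cdot\nabla u_r}{1+u_r}(X^j_r)\dd r\Big),
\]
and put $\cE_s=\cE_t$ for $s>t$. By \eqref{ito}, the $j$-th factor is a bounded martingale driven by $L^j$. The initial positions are independent, so $\cE$ satisfies the assumptions of Lemma \ref{dom}. Hence $\int\cE_t\dd\Q=\E[\Psi(\bX_r)\cE_r]\le1$ for all $\Q\in\mathscr Q$.

For $|v|\le1/2$ we have $v-v^2\le\log(1+v)\le v$ and $|(1+v)^{-1}-1|\le2|v|$. Therefore
\[
\frac{\log\cE_t}{N-k}\ge Z_t(f)-V_t(f),\qquad V_t(f):=\mu_t(f^2)+2\kappa\int_0^t\mu_s(|u_s||\nabla u_s|)\dd s .
\]
Thus $\int\exp\{(N-k)(Z_t(f)-V_t(f))\}\dd\Q\le1$, and this extends to Borel $f$ with $|f|\le1/2$.

Now let $f$ be any bounded Borel function, and let $0<\lambda\le1/(2\sup|f|)$. Apply the last inequality to $\pm\lambda f$, and use $(v^+)^m\le(m/e)^me^v$. We obtain
\begin{equation}\label{bern}
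\tn{(|Z_t(f)|-\lambda V_t(f))^+}_m\le\frac{2m}{N\lambda}.
\end{equation}

\emph{Step 2: the occupation bound.} Let $y_t$ be the supremum of $\tn{\mu_t(f)}_m$ over $f\ge0$ with $\|f\|_{(\ell)}\le1$. It is bounded by $C\ell^{-d}$. For such an $f$ and $\lambda=1/(2\sup f)$, we have $\lambda V_t(f)\le\frac12\mu_t(f)+\kappa\int_0^t\mu_s(|\nabla u_s|)\dd s$. By the definition of $Z_t$,
\[
\tfrac12\mu_t(f)\le\rho_0(P_tf)+2\kappa\int_0^t\mu_s(|\nabla u_s|)\dd s+(|Z_t(f)|-\lambda V_t(f))^+ .
\]
Here $\rho_0(P_tf)\le Ct^{-a}$. So \eqref{bern}, \eqref{loc} and \eqref{heat2} give
\[
y_t\le C(t^{-a}+\varkappa)+C\int_0^t(t-s)^{-1/\alpha}y_s\dd s .
\]
The first claim follows from \eqref{gron}.

\emph{Step 3.} If $\|f\|_{(\ell)}\le1$, Step 2 gives $\tn{V_t(f)}_m\le C\ell^{-d}(t^{-a}+\varkappa)$. The second claim follows from \eqref{bern} with $\lambda=c\ell^d\min\{1,\sqrt{t^a\varkappa}\}$.
\end{proof}

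Subtracting \eqref{duh} from the definition of $Z_t$ gives
\begin{equation}\label{mild}
\nu_t(f)=Z_t(f)+\int_0^tJ_s(\nabla P_{t-s}f)\dd s,\qquad
J_s(g):=\nu_s(b^\rho_s\cdot g)+\mu_s\big((b^N_s-b^\rho_s)\cdot g\big).
\end{equation}
Put $\xi_t(z)=\nu_t(\psi_N(z-\cdot))$. By \eqref{fact} and $(\mathbf B)$,
\begin{equation}\label{Udec}
U_t=G_N*\xi_t+\zeta_t,\qquad \|\zeta_t\|_\infty\le C(t^{-\sigma}h^\gamma+n^{-1}).
\end{equation}

\begin{proposition}\label{first}
Let $\eps_t(m)=t^{-\sigma}h^\gamma+\sqrt{t^{-a}m/n}+m/n$. For $\|f\|_{(h)}\le1$, $z\in\R^d$ and $i\le k$,
\[
\tn{\nu_t(f)}_m+\tn{S_hU_t(z)}_m+\|U_t(X^i_t)\|_{L^m(\Omega)}\le C\eps_t(m).
\]
\end{proposition}

\begin{proof}
Let $y_t$ be the supremum of $\tn{\nu_t(f)}_m$ over $\|f\|_{(h)}\le1$. It is bounded by $Ch^{-d}$, and $\tn{\xi_t(z)}_m\le Cy_t$. We have $S_h(G_N*\xi_t)\le(S_hG_N)*|\xi_t|$. Together with \eqref{Udec}, and \eqref{tag} for $F_z(\bx)=G_N(x_i-z)$, this gives
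\begin{equation}\label{Uy}
\tn{S_hU_t(z)}_m+\|U_t(X^i_t)\|_{L^m(\Omega)}\le C(y_t+t^{-\sigma}h^\gamma+n^{-1}).
\end{equation}
It remains to bound $y_t$. By $(\mathbf H)$, $|b^N_s-b^\rho_s|\le\kappa\min\{2,|U_s|\}$. Apply \eqref{cover} and write $\mu_s(\chi_z)=\rho_s(\chi_z)+\nu_s(\chi_z)$. We get
\[
\big|\mu_s\big((b^N_s-b^\rho_s)\cdot g\big)\big|\le\kappa\int S_hg(z)\big[\rho_s(\chi_z)S_hU_s(z)+2|\nu_s(\chi_z)|\big]\dd z .
\]
Take $g=\nabla P_{t-s}f$ with $\|f\|_{(h)}\le1$, and let $q'$ be conjugate to $q$. By \eqref{loc}, \eqref{heat} and Lemma \ref{dom},
\[
\int S_hg(z)\rho_s(\chi_z)\dd z\le\|\rho_s\|_q\|\nabla p_{t-s}\|_{q'}\le C(t-s)^{-1/\alpha-a}.
\]
Also $\|b^\rho_s\cdot g\|_{(h)}\le\kappa\|g\|_{(h)}\le C(t-s)^{-1/\alpha}$. Using \eqref{Uy}, we conclude that
\begin{equation}\label{flux}
\tn{J_s(\nabla P_{t-s}f)}_m\le C(t-s)^{-1/\alpha-a}\big(y_s+s^{-\sigma}h^\gamma+n^{-1}\big).
\end{equation}
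Since $1/\alpha+a<1$, formula \eqref{mild} and Proposition \ref{noise} give
\[
y_t\le C\eps_t(m)+C\int_0^t(t-s)^{-1/\alpha-a}y_s\dd s .
\]
Now apply \eqref{gron}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $k=1$, and put $\bar\xi=\psi_N*(\mu^N_t-\rho_t)$. It differs from $\xi_t$ by at most $C/n$, so $\tn{\bar\xi(z)}_m\le C\eps_t(m)$. We have $|\bar\xi|\le|\psi_N|*(\mu^N_t+\rho_t)$, and $\bar\xi$ is symmetric in the particles. By exchangeability and \eqref{tag0},
\[
\E\int|\bar\xi(z)|^{m+1}\dd z\le\int\E\Big[\big(|\psi_N|(z-X^1_t)+|\psi_N|*\rho_t(z)\big)|\bar\xi(z)|^m\Big]\dd z\le C\big(C\eps_t(m)\big)^m .
\]
By \eqref{fact} and H\"older's inequality, $\|G_N*\bar\xi\|_\infty\le h^{-d/(m+1)}\|\bar\xi\|_{m+1}$. Since $h^{-d}/\eps_t(m)\le h^{-d}n=N$, it follows that
\[
\|\phi_N*(\mu^N_t-\rho_t)\|_{L^{m+1}(\Omega;L^\infty)}\le CN^{1/(m+1)}\eps_t(m).
\]
Replace $m$ by $m+\log N$ and add the bias $(\mathbf B)$.
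\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

Write $\pi_t=\pi^{N,k}_t$, and let $\mathbf b_s(\bx)=(b^\rho_s(x_i))_{i\le k}$. For $|F|\le1$, Duhamel's formula in $\R^{kd}$ gives
\begin{equation}\label{weak}
\begin{split}
(\pi_t-\rho_t^{\otimes k})(F)={}&\int_0^t(\pi_s-\rho_s^{\otimes k})(\mathbf b_s\cdot\nabla\bP_{t-s}F)\dd s\\
&+\sum_{i\le k}\int_0^t\E\big[(b^N_s-b^\rho_s)(X^i_s)\cdot\nabla_i\bP_{t-s}F(\bX_s)\big]\dd s .
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}(1)]
By Proposition \ref{first}, the expectation in \eqref{weak} is at most $C(t-s)^{-1/\alpha}\eps_s(1)$ in absolute value. Its time integral is at most $C(t^{1-1/\alpha-\sigma}h^\gamma+n^{-1/2})$, because $a/2<1-1/\alpha$. Take the supremum over $F$ and apply \eqref{gron}.
\end{proof}

This also proves part (2) for $\eta=0$. In the rest of the section $q=\infty$ and $\sigma=0$. We put
\[
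\eps=h^\gamma+n^{-1/2},\qquad\omega=h^\gamma+n^{-(1+\eta)/2},
\]
so that $\eps^2+\eps^{1+\eta}\le C\omega$. Proposition \ref{first} now gives the bound $C_m\eps$ for every $m$.

\subsection{Linearization}
Assume $(\mathbf H_\eta)$ with $\eta>0$, and let $A_s(x)=\partial_ub(s,x,\rho_s(x))$. By Taylor's formula and \eqref{Udec},
\begin{equation}\label{taylor}
b^N_s-b^\rho_s=A_s\,(G_N*\xi_s)+\mathfrak r_s,\qquad|\mathfrak r_s|\le C(\omega+|U_s|^{1+\eta}).
\end{equation}
For a vector field $g$, define
\[
\mathcal A_sg=b^\rho_s\cdot g+\phi_N(-\,\cdot)*(\rho_sA_s\cdot g).
\]
By \eqref{loc}, $\|\mathcal A_sg\|_{(\ell)}\le C\|g\|_{(\ell)}$ for every $\ell$.

\begin{lemma}\label{BG}
We have $J_s(g)=\nu_s(\mathcal A_sg)+R_s(g)$ with $\tn{R_s(g)}_m\le C\omega\|g\|_{(h)}$. Moreover, for $\ell\ge h$ and $t\in[0,T]$,
\begin{equation}\label{multi}
\tn{\nu_t(f)}_m\le C\big((N\ell^d)^{-1/2}+\omega\big)\|f\|_{(\ell)} .
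\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{taylor} in \eqref{mild}, and recall that $G_N*\xi_s=\phi_N*\nu_s$. This gives the decomposition, with
\[
R_s(g)=\int\nu_s\big((A_s\cdot g)\,G_N(\cdot-z)\big)\,\xi_s(z)\dd z+\mu_s(\mathfrak r_s\cdot g).
\]
We have $\int\|gG_N(\cdot-z)\|_{(h)}\dd z\le\|g\|_{(h)}\|G_N\|_{(h)}$. So by H\"older's inequality and Proposition \ref{first}, the first term has norm at most $C\eps^2\|g\|_{(h)}$. By \eqref{cover} and Propositions \ref{noise} and \ref{first}, the norm of the second is at most
\[
C\int S_hg(z)\,\tn{\omega+(S_hU_s(z))^{1+\eta}}_{2m}\,\tn{\mu_s(\chi_z)}_{2m}\dd z\le C\omega\|g\|_{(h)} .
\]

Now let $y_t$ be the supremum of $\tn{\nu_t(f)}_m$ over $\|f\|_{(\ell)}\le1$. Since $N\ell^d\ge1$, formula \eqref{mild}, the decomposition and Proposition \ref{noise} give
\[
y_t\le C(N\ell^d)^{-1/2}+C\int_0^t(t-s)^{-1/\alpha}(y_s+\omega)\dd s .
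\]
Then \eqref{gron} yields \eqref{multi}.
\end{proof}

\subsection{Decorrelation from the tagged particles}
Let $\mathscr K_t$ be the set of random variables
\[
K=\int F_z(\bX_t)\,\nu_t(f_z)\dd z,\qquad \sup_\bx\int|F_z(\bx)|\dd z\le1,\qquad\sup_z\|f_z\|_{(h)}\le1,
\]
where the families $F_z$ and $f_z$ are deterministic and jointly Borel, and each $F_z$ is bounded. These variables are bounded by $Ch^{-d}$. Taking $F_z(\bx)=H(\bx)G_N(x_i-z)$ and $f_z=\psi_N(z-\cdot)$ shows that
\begin{equation}\label{member}
H(\bX_t)\,(G_N*\xi_t)(X^i_t)\in C\sup|H|\cdot\mathscr K_t,\qquad i\le k,
\end{equation}
for every bounded Borel function $H$.

\begin{lemma}\label{decor}
There is a function $\Theta\ge0$ with $\int_0^T\tau^{-1/2}\Theta(\tau)\dd\tau\le Cr_N$ such that, for $r\le t$ and $K\in\mathscr K_t$,
\[
|\E K|\le C\omega,\qquad\|\E_rK\|_{L^m(\Omega)}\le C\big(\omega+\Theta(t-r)\big).
\]
\end{lemma}

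\begin{proof}
Put $F^s_z=\bP_{t-s}F_z$ and $f^s_z=P_{t-s}f_z$. The martingale parts of $F^s_z(\bX_s)$ and $\nu_s(f^s_z)$ are driven by disjoint sets of noises. The drift of $\nu_s(f_z^s)$ is $J_s(\nabla f^s_z)$. The product rule and Lemma \ref{BG} therefore give
\begin{equation}\label{prod}
\E_rK=\int F^r_z(\bX_r)\nu_r(f^r_z)\dd z+\int_r^t\E_r\big[I_1(s)+I_2(s)+I_3(s)+I_4(s)\big]\dd s,
\end{equation}
where
\begin{align*}
I_1&=\int(\mathbf b_s\cdot\nabla F^s_z)(\bX_s)\,\nu_s(f^s_z)\dd z,&
I_3&=\sum_{i\le k}(b^N_s-b^\rho_s)(X^i_s)\cdot\int\nabla_iF^s_z(\bX_s)\,\nu_s(f^s_z)\dd z,\\
I_2&=\int F^s_z(\bX_s)\,\nu_s(\mathcal A_s\nabla f^s_z)\dd z,&
I_4&=\int F^s_z(\bX_s)\,R_s(\nabla f^s_z)\dd z .
\end{align*}
For all $\bx$ we have $\int|F^s_z(\bx)|\dd z\le1$ and $\int|\nabla F^s_z(\bx)|\dd z\le C(t-s)^{-1/\alpha}$. With \eqref{heat2}, this shows that $I_1$ and $I_2$ belong to $C(t-s)^{-1/\alpha}\mathscr K_s$. By \eqref{tag}, H\"older's inequality, Proposition \ref{first} and Lemma \ref{BG},
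\[
\|I_3\|_{L^m(\Omega)}+\|I_4\|_{L^m(\Omega)}\le C(t-s)^{-1/\alpha}(\eps^2+\omega)\le C(t-s)^{-1/\alpha}\omega .
\]

For $r=0$ the first term in \eqref{prod} has mean zero, because $\nu_0$ is centred and independent of $\bX_0$. So $y_t=\sup_{K\in\mathscr K_t}|\E K|$ satisfies $y_t\le C\omega+C\int_0^t(t-s)^{-1/\alpha}y_s\dd s$. This proves the first bound.

For general $r$, let $\ell=\max\{h,(t-r)^{1/\alpha}\}$. Then $\|f^r_z\|_{(\ell)}\le C$ by \eqref{heat2}. By \eqref{tag} and \eqref{multi}, the first term in \eqref{prod} has $L^m(\Omega)$ norm at most $C(\omega+\Theta_0(t-r))$, where
\[
\Theta_0(\tau)=N^{-1/2}\max\{h^\alpha,\tau\}^{-d/(2\alpha)} .
\]
Apply \eqref{gron} on $[r,T]$ to $t\mapsto\sup_{K\in\mathscr K_t}\|\E_rK\|_{L^m(\Omega)}$. This gives the second bound with
\[
\Theta(\tau)=\Theta_0(\tau)+\int_0^\tau(\tau-s)^{-1/\alpha}\Theta_0(s)\dd s .
\]
Finally, $\int_s^T\tau^{-1/2}(\tau-s)^{-1/\alpha}\dd\tau\le Cs^{-1/2}$, and direct integration gives $\int_0^Ts^{-1/2}\Theta_0(s)\dd s\le Cr_N$.
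\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(2)]
Let $\eta>0$ and insert \eqref{taylor} in the expectation in \eqref{weak}. By Proposition \ref{first}, the remainder $\mathfrak r_s$ contributes at most $C(t-s)^{-1/\alpha}\omega$. The linear term is of the form \eqref{member} with $H(\bx)=A_s(x_i)\cdot\nabla_i\bP_{t-s}F(\bx)$. By Lemma \ref{decor}, it also contributes at most $C(t-s)^{-1/\alpha}\omega$. Apply \eqref{gron}.
\end{proof}

\subsection{Pathwise convergence}
We need a maximal inequality of the type proved in \cite{PU}. The dyadic argument is also the one behind stochastic sewing \cite{Le}.

\begin{lemma}\label{max}
Let $m\ge2$. Let $(K_s)$ be a bounded progressively measurable process with $\|\E_rK_s\|_{L^m(\Omega)}\le\Theta(s-r)$ for $r\le s\le T$. Then
\[
\Big\|\sup_{t\le T}\Big|\int_0^tK_s\dd s\Big|\Big\|_{L^m(\Omega)}\le C_{m,T}\int_0^T\tau^{-1/2}\Theta(\tau)\dd\tau .
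\]
\end{lemma}

\begin{proof}
Let $\tau_j=2^{-j}T$, let $[s]_j$ be the largest multiple of $\tau_j$ not exceeding $s$, and put $K^j_s=\E_{[s]_j}K_s$. Consider $D=K^{j+1}-K^j$. The integrals of $D$ over the $2^j$ dyadic intervals $I$ of length $\tau_j$ are martingale differences, and $\|\int_I|D_s|\dd s\|_{L^m(\Omega)}\le3\int_0^{\tau_j}\Theta$.

At the grid points we use the inequalities of Burkholder and Doob. Between grid points we use $\max_I(\int_I|D|)^m\le\sum_I(\int_I|D|)^m$. This gives
\[
\Big\|\sup_t\Big|\int_0^tD_s\dd s\Big|\Big\|_{L^m(\Omega)}\le C(2^{j/2}+2^{j/m})\int_0^{\tau_j}\Theta .
\]
The same argument bounds the contribution of $K-K^j$ by $C2^{j/2}\tau_j\sup|K|$, which tends to $0$. The contribution of $K^0$ is at most $\int_0^T\Theta$. Sum over $j$, using $\sum_j2^{j/2}\one_{\tau\le\tau_j}\le C\tau^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(3)]
Take $k=1$ and $m\ge2$. We use Zvonkin's transformation, as in \cite{Pr} and \cite[Section 4]{SHY}. By Lemma \ref{bias}, $b^\rho$ is bounded in $\bC^\beta$. Choose a non-integer $\varsigma$ with $\max\{1+\beta,1+\alpha/2\}<\varsigma<\alpha+\beta$. For large $\lambda$, the equation
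\[
\partial_tu+\Delta^{\alpha/2}u+b^\rho\cdot\nabla u-\lambda u=-b^\rho,\qquad u_T=0,
\]
has a solution in $L^\infty([0,T];\bC^\varsigma)$ with $\|\nabla u\|_\infty\le1/2$. Indeed, its Duhamel form is a contraction, because $\|P_tf\|_{\bC^\varsigma}\le Ct^{-(\varsigma-\beta)/\alpha}\|f\|_{\bC^\beta}$ and $\varsigma-\beta<\alpha$.

Put $\Phi_t(x)=x+u_t(x)$. It\^o's formula gives
\[
\Phi_t(X^1_t)-\Phi_t(X_t)=\lambda\int_0^t\big(u_s(X^1_s)-u_s(X_s)\big)\dd s+M_t+\mathcal I_t,\qquad
\mathcal I_t=\int_0^t\big[\nabla\Phi_s\,(b^N_s-b^\rho_s)\big](X^1_s)\dd s,
\]
where $M$ is a martingale. For $\alpha=2$, its integrand is bounded by $C|X^1_s-X_s|$, since $\varsigma>2$. For $\alpha<2$, its integrand at jump size $z$ is bounded by
\[
C|X^1_{s-}-X_{s-}|\min\{1,|z|^{(\varsigma-1)\wedge1}\},
\]
and the exponent of $|z|$ exceeds $\alpha/2$. In both cases the Burkholder--Davis--Gundy inequality (Kunita's inequality for jumps) gives $\E\sup_{s\le t}|M_s|^m\le C\int_0^t\E|X^1_s-X_s|^m\dd s$.

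We also have $|\Phi_t(x)-\Phi_t(y)|\ge|x-y|/2$ and $|X^1_t-X_t|\le2\kappa T$. Gronwall's lemma therefore yields
\[
\Big\|\sup_{t\le T}|X^1_t-X_t|\Big\|_{L^m(\Omega)}\le C\Big\|\sup_{t\le T}|\mathcal I_t|\Big\|_{L^m(\Omega)} .
\]
If $\eta=0$, the right side is at most $C\eps$ by Proposition \ref{first}. If $\eta>0$, insert \eqref{taylor} in $\mathcal I_t$. The remainder $\mathfrak r_s$ contributes at most $C\omega$. Each component of the linear term is of the form \eqref{member}, so by Lemmas \ref{decor} and \ref{max} it contributes at most $C(\omega+r_N)$.
\end{proof}

\section{The critical scale: Proof of Theorem \ref{T3}}\label{S5}

Here $Nh^d=1$, so $\rho^N_s(X^i_s)=\sum_j\phi((X^i_s-X^j_s)/h)$. Set
\[
\tau=h^{(1+\alpha)/2},\qquad\ell=\tau^{1/\alpha},\qquad\delta=\tau^\beta+\tau/h+(h/\ell)^{1/2}.
\]
Since $\alpha>1$, both $\delta$ and $\ell$ are $O(N^{-c})$. Choose $R$ with $\operatorname{supp}\phi\subset B_{R-1}$, and take $N$ so large that $2\kappa\tau\le h$ and $Rh<\ell$. For $s\ge\tau$ let $v_s=P_\tau\mu^N_{s-\tau}$.

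\begin{lemma}[Local equilibrium]\label{LE}
If $s\in[\tau,T]$ and $\|g\|_{(\ell)}+\ell\|\nabla g\|_{(\ell)}\le1$, then
\[
\E\Big|\mu^N_s(b^N_s\cdot g)-\int g(x)\cdot\bar b(s,x,v_s(x))\,v_s(x)\dd x\Big|\le C\delta .
\]
\end{lemma}

\begin{proof}
Let $Y^j=X^j_{s-\tau}+L^j_s-L^j_{s-\tau}$. Then $|X^j_s-Y^j|\le\kappa\tau$, and the $Y^j$ are independent given $\cF_{s-\tau}$. By Lemma \ref{dom}, any three of them have a joint density bounded by $C$. Since $Nh^d=1$, the count $\mathcal N_i=\#\{j:|Y^j-Y^i|\le Rh\}\ge1$ satisfies
\begin{equation}\label{count}
\E[\Psi(Y^i)\mathcal N_i^2]\le C\|\Psi\|_1\qquad\text{for }\Psi\ge0 .
\end{equation}
Define
\[
\mathcal S=\frac1N\sum_ig(Y^i)\cdot b\Big(s,Y^i,\sum_j\phi\big((Y^i-Y^j)/h\big)\Big).
\]

\emph{Step 1: removing the drift.} By $(\mathbf H)$,
\[
|\mu^N_s(b^N_s\cdot g)-\mathcal S|\le\frac CN\sum_i\Big[\tau S_\ell(\nabla g)(Y^i)+|g(Y^i)|\Big(\tau^\beta+\frac\tau h\mathcal N_i\Big)\Big].
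\]
By \eqref{count}, the expectation is at most $C(\tau/\ell+\tau^\beta+\tau/h)\le C\delta$.

\emph{Step 2: the conditional variance.} Deleting particle $i$ from both sums changes $\mathcal S$ by at most $2\kappa N^{-1}S_\ell g(Y^i)\mathcal N_i$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM}, \eqref{count} and \eqref{loc} give
\[
\E|\mathcal S-\E_{s-\tau}\mathcal S|^2\le CN^{-1}\|S_\ell g\|_2^2\le C(h/\ell)^d\le C\delta^2 .
\]

\emph{Step 3: the conditional mean.} Condition on $\cF_{s-\tau}$, and fix $x$. The points $(x-Y^j)/h$ are independent, with densities $y\mapsto h^dp_\tau(x-hy-X^j_{s-\tau})$. These densities sum to $v_s(x-hy)$. The $j$-th point falls in $B_R$ with probability $q_j\le C(h/\ell)^d$.

As in Le Cam's inequality, the $j$-th point can be coupled with a Poisson process of the same intensity so that they differ on $B_R$ with probability at most $q_j^2$. Omitting the index $i$ costs a further $q_i$. Changing the intensity to the constant $v_s(x)$ costs at most the $L^1(B_R)$ distance of the two intensities. Hence the points with $j\ne i$ can be coupled with $\Pi_{v_s(x)}$ so that they differ on $B_R$ with probability at most $C\mathcal D(x)$, where
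\[
\mathcal D(x)=(h/\ell)^d\Big(1+\int_{B_R}v_s(x-hy)\dd y\Big)+\int_{B_R}|v_s(x-hy)-v_s(x)|\dd y .
\]
Now integrate over $Y^i=x$ and average over $i$. The conditional densities of the $Y^i$ have average $v_s$, so
\[
\Big|\E_{s-\tau}\mathcal S-\int g(x)\cdot\bar b(s,x,v_s(x))v_s(x)\dd x\Big|\le C\int|g|\,v_s\,\mathcal D\dd x .
\]
Proposition \ref{noise} at scale $\ell$ and \eqref{heat} give $\|v_s(x)\|_{L^2(\Omega)}+\ell\|\nabla v_s(x)\|_{L^2(\Omega)}\le C$. Therefore $\E[v_s(x)\mathcal D(x)]\le Ch/\ell\le C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $y_t=\sup_{s\le t}\sup_x\E|P_\tau(\mu^N_s-\bar\rho_s)(x)|$, which is finite. Fix $x$, and put $f=p_\tau(x-\cdot)$ and $g_s=\nabla P_{t-s}f$. By \eqref{heat} and \eqref{heat2},
\[
\|g_s\|_{(\ell)}+\ell\|\nabla g_s\|_{(\ell)}\le C(t-s)^{-1/\alpha}.
\]
Take $k=1$ in the definition of $Z_t$, and use \eqref{duh} for $\bar\rho$. Up to an error $O(1/(N\ell^d))$ from replacing $\mu$ by $\mu^N$,
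\[
(\mu^N_t-\bar\rho_t)(f)=Z_t(f)+\int_0^t\Big[\mu^N_s(b^N_s\cdot g_s)-\bar\rho_s\big(\bar b(s,\cdot,\bar\rho_s)\cdot g_s\big)\Big]\dd s .
\]
Proposition \ref{noise} gives $\E|Z_t(f)|\le C(h/\ell)^{d/2}\le C\delta$. The one-particle densities are bounded, so the times $s<\tau$ contribute at most $C\tau^{1-1/\alpha}=C\tau/\ell\le C\delta$ in expectation.

For $s\ge\tau$ we apply Lemma \ref{LE}, followed by
\[
|\bar b(s,x,v_s)v_s-\bar b(s,x,\bar\rho_s)\bar\rho_s|\le\kappa(1+\bar\rho_s)|v_s-\bar\rho_s| .
\]
Duhamel's formula gives $\|P_\tau\bar\rho_{s-\tau}-\bar\rho_s\|_\infty\le C\tau^{1-1/\alpha}$, so $\E|v_s(x)-\bar\rho_s(x)|\le y_s+C\delta$. Altogether,
\[
\sup_x\E|P_\tau(\mu^N_t-\bar\rho_t)(x)|\le C\delta+C\int_0^t(t-s)^{-1/\alpha}y_s\dd s .
\]
The right side is nondecreasing in $t$, so it also bounds $y_t$. By \eqref{gron}, $y_T\le C\delta$.

For an integrable Lipschitz function $f$, we now get
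\[
\E|(\mu^N_t-\bar\rho_t)(f)|\le y_T\|f\|_1+2\|f-P_\tau f\|_\infty\le C\delta\|f\|_1+C\ell\|\nabla f\|_\infty .
\]
This is the first claim. By exchangeability it implies that $\pi^{N,k}_t\to\bar\rho_t^{\otimes k}$ weakly \cite[Proposition I.2.2]{Sz}.

For $0<r<t$, Duhamel's formula gives $\|\pi^{N,k}_t-\mathbf p_r*\pi^{N,k}_{t-r}\|_{\rm var}\le Cr^{1-1/\alpha}$, and the same bound holds for $\bar\rho^{\otimes k}$. By Scheff\'e's lemma, $\mathbf p_r*\pi^{N,k}_{t-r}\to\mathbf p_r*\bar\rho_{t-r}^{\otimes k}$ in $L^1$. Let $N\to\infty$ and then $r\to0$.
\end{proof}

\section{Optimality: Proof of Theorem \ref{T4}}\label{S6}

\begin{proof}[Proof of part (1)]
If $b$ does not depend on $u$, the particles are independent and $\E\rho^N_t=\phi_N*\rho_t$. By Jensen's inequality,
\[
\|\phi_N*\rho_t-\rho_t\|_\infty\le\E\|U_t\|_\infty,\qquad \E\|\rho^N_t-\E\rho^N_t\|_\infty\le2\,\E\|U_t\|_\infty .
\]
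It suffices to give one drift for each of the two terms.

\emph{The sampling error.} Take $b=0$. This case is classical in density estimation \cite{GG}, and we recall the argument. Choose at least $ch^{-d}$ points $x_j\in B_1$ such that the functions $\phi_N(x_j-\cdot)$ have disjoint supports. Each $\rho^N_t(x_j)$ is a sum of independent variables bounded by $C/n$, with total variance of order $1/n$. By Kolmogorov's converse exponential inequality \cite[Lemma 8.1]{LT}, it exceeds its mean by $c'\sqrt{\log N/n}$ with probability at least $h^{d/2}$, if $c'$ is small and $N$ is large. The variables $\rho^N_t(x_j)$ are negatively associated \cite{JP}. So the probability that none of them does so is at most $(1-h^{d/2})^{ch^{-d}}$, which tends to $0$.

\emph{The bias.} Take $b(x)=h^\beta\cos(x_1/h)\ee$, which satisfies $(\mathbf H)$ with $\kappa=2$. For $\hat\rho_t(\xi)=\int e^{i\xi\cdot x}\rho_t\dd x$, formula \eqref{duh} reads
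\[
\hat\rho_t(\xi)=e^{-t|\xi|^\alpha}\hat\rho_0(\xi)+\frac{i\xi_1h^\beta}2\int_0^te^{-(t-s)|\xi|^\alpha}\big[\hat\rho_s(\xi-\ee/h)+\hat\rho_s(\xi+\ee/h)\big]\dd s .
\]
Hence, uniformly in $h$ and $s$, we have $|\hat\rho_s(\xi)|\le|\hat\rho_0(\xi)|+|\xi|^{1-\alpha}$, and $|\hat\rho_s(\xi)-1|\le C|\xi|$ for $|\xi|\le1$. Substituting these bounds back into the formula gives, for $|\xi|\le r\le1$ and $h\to0$,
\[
\hat\rho_t(\ee/h+\xi)=\tfrac i2h^{\alpha-1+\beta}\big(1+O(r)+o(1)\big).
\]
The Fourier transform of $\phi_N*\rho_t-\rho_t$ at this point has the additional factor $\hat\phi(\ee+h\xi)-1$, which tends to $\hat\phi(\ee)-1\ne0$. Fix a small $r$, and integrate in $\xi$ against a smooth probability density supported in $B_r$. That density has an integrable Fourier transform, so we obtain $\|\phi_N*\rho_t-\rho_t\|_\infty\ge ch^{\alpha-1+\beta}$.
\end{proof}

\begin{proof}[Proof of parts (2) and (3)]
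Let
\[
\Lambda(v)=\frac{|v|^{1+\eta}}{1+|v|^{1+\eta}},\qquad b(t,x,u)=\Lambda\big(u-P_t\rho_0(x)\big)\ee .
\]
Then $\rho_t=P_t\rho_0$, $b^\rho=0$ and $b^N_t=\Lambda(U_t)\ee$. The stated hypotheses hold because $\rho$ has bounded derivatives. Take $k=1$. Since $h^\gamma\le n^{-1/2}$, Proposition \ref{first} gives the bound $C_mn^{-1/2}$. Put
\[
W_t=\phi_N*\mu_t-\rho_t=G_N*\xi_t+\zeta^0_t,\qquad\zeta^0_t=\phi_N*\rho_t-\rho_t .
\]
Then $|U_t-W_t|\le C/n$ and $|\zeta^0_t|\le Cn^{-1/2}$.

\emph{Step 1: fluctuations at a fixed point.} Let $|x|\le1$ and $f=\phi_N(x-\cdot)$. By \eqref{ito}, $Z_t(f)$ is the average of the $N-1$ centred and orthogonal variables
\[
z_j=f(X^j_t)-\rho_0(P_tf)-\int_0^t(b^N_s\cdot\nabla P_{t-s}f)(X^j_s)\dd s .
\]
For large $N$,
\[
\E f^2(X^j_t)=\E\mu_t(f^2)\ge\rho_t(f^2)-Ch^{-d}n^{-1/2}\ge ch^{-d}.
\]
The second term of $z_j$ is bounded. By Lemma \ref{dom}, the third has $L^2(\Omega)$ norm at most $Ct^{1-1/\alpha}\|f\|_2\le Ct^{1-1/\alpha}h^{-d/2}$. So $\|Z_t(f)\|_{L^2(\Omega)}\ge cn^{-1/2}$ for small $t$ and large $N$.

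By \eqref{mild} and \eqref{flux}, $W_t(x)$ differs from $Z_t(f)+\zeta^0_t(x)$ by at most $Ct^{1-1/\alpha}n^{-1/2}$ in $L^2(\Omega)$. Adding the constant $\zeta^0_t(x)$ to a centred variable does not decrease its $L^2(\Omega)$ norm. Hence there is $t_0>0$ such that $\E W_t(x)^2\ge c/n$ for $t\le t_0$, $|x|\le1$ and large $N$.

\emph{Step 2: fluctuations at a particle.} Expanding the square,
\begin{align*}
\nu_t(\one_{B_1}W_t^2)={}&\iint\nu_t\big(\one_{B_1}G_N(\cdot-z)G_N(\cdot-z')\big)\xi_t(z)\xi_t(z')\dd z\dd z'\\
&+2\int\nu_t\big(\one_{B_1}\zeta^0_tG_N(\cdot-z)\big)\xi_t(z)\dd z+\nu_t\big(\one_{B_1}(\zeta^0_t)^2\big).
\end{align*}
As in the proof of Lemma \ref{BG}, each term has $L^1(\Omega)$ norm at most $Cn^{-3/2}$. By exchangeability and Step 1, for large $N$,
\[
\E\big[\one_{B_1}(X^1_t)U_t(X^1_t)^2\big]=\E\mu_t(\one_{B_1}U_t^2)\ge\tfrac12\int_{B_1}\rho_t\,\E W_t^2\dd x-Cn^{-3/2}\ge c/n .
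\]
We also have $\|U_t(X^1_t)\|_{L^4(\Omega)}\le Cn^{-1/2}$. The Paley--Zygmund inequality then gives
\[
\PP\big(|X^1_t|<1,\ |U_t(X^1_t)|\ge cn^{-1/2}\big)\ge c,\qquad 0<t\le t_0 .
\]

\emph{Step 3: conclusion.} Let $F(x)=\arctan x_1$. Then $\partial_1P_sF$ is positive, and it is bounded below on $B_1$ uniformly in $s\le T$. By \eqref{weak} and Step 2,
\[
\E F(X^1_{t_0})-\E F(X_{t_0})=\int_0^{t_0}\E\big[\Lambda(U_s(X^1_s))\,\partial_1P_{t_0-s}F(X^1_s)\big]\dd s\ge cn^{-(1+\eta)/2}.
\]
Since $F$ is bounded and Lipschitz, part (2) follows.

For part (3), note that the random sum in \eqref{bbar} is not constant when $u>0$. Hence $\bar b(s,x,u)\cdot\ee>0$ for $u>0$. Formula \eqref{duh} for $\bar\rho$ now gives
\[
\bar\rho_t(F)-\rho_t(F)=\int_0^t\bar\rho_s\big(\bar b(s,\cdot,\bar\rho_s)\cdot\ee\;\partial_1P_{t-s}F\big)\dd s>0 .\qedhere
\]
\end{proof}

\end{document}
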